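\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{Theo}{Theorem}
\newtheorem{Lemm}{Lemma}
\newtheorem{Prop}{Proposition}
\theoremstyle{definition}
\newtheorem{Defin}{Definition}
\newtheorem{rema}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathcal L}
\newcommand{\ul}{\mathrm{ul}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cl}{\mathsf c}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title[]{On the optimal regularity of the flow map for compressible Navier--Stokes equations with bounded density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the compressible Navier--Stokes equations in the class of Hoff solutions, whose density is merely bounded and may vanish. The velocity is then only log-Lipschitz, and the known H\"older exponent of its flow decays with time. We prove that this loss does not occur: in any dimension and at any time, the flow and its inverse have modulus of continuity $r\exp(C\sqrt{|\ln r|})$. We also show that this modulus is optimal, so that the flow need not be Lipschitz. Applications are given to rough interfaces, to large times and to steady flows with vacuum.
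\end{abstract}

\maketitle

\begin{quote}
\footnotesize\tableofcontents
\end{quote}

\section{Introduction}

A viscous barotropic fluid filling $\R^d$, $d\ge2$, evolves according to the system
\begin{equation}\label{NS}
\left\{
\begin{array}{l}
\partial_t\rho+\dv(\rho u)=0,\\
\partial_t(\rho u)+\dv(\rho u\otimes u)-\LL u+\nabla P(\rho)=\rho f,
\end{array}\right.
\qquad \LL=\mu\Delta+(\mu+\lambda)\nabla\dv .
\end{equation}
Here $\rho\ge0$ is the density, $u$ the velocity and $f$ an external force. The viscosities are constants with $\mu>0$ and $\nu\triangleq\lambda+2\mu>0$, and the pressure law $P$ belongs to $C^1([0,\infty))$. Periodic flows will be regarded as flows in $\R^d$.

Global weak solutions of finite energy were constructed by Lions \cite{Lions} and by Feireisl, Novotn\'y and Petzeltov\'a \cite{FNP}. Between these and the smooth solutions lies a class found by Hoff \cite{Hoff1,Hoff2}, in which the density is bounded but may jump. It was further studied by Desjardins \cite{Desj}, and by Danchin and Mucha \cite{DM}, who obtained global solutions with vacuum and large data in dimension two when the bulk viscosity is large. In this class the vorticity and the effective flux $\nu\dv u-P(\rho)$ are more regular than the density, so that
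\begin{equation}\label{struct}
u=\nu^{-1}\nabla\Delta^{-1}P(\rho)+\hbox{a Lipschitz field}.
\end{equation}
Thus a bounded density plays the part of the bounded vorticity in Yudovich's theory, and the velocity is log-Lipschitz. Hoff and Santos \cite{HS} deduced that there is a unique flow map $\psi_t$. Their H\"older exponent for $\psi_t$ has the form $\exp(-C\int_0^t\|u\|_{LL})$, where $LL$ is the log-Lipschitz class. An exponent decaying with time also appears in the description of density patches in \cite{DM}.

For the Euler equations such a decay really takes place, as shown by Bahouri and Chemin \cite{BC}. For \eqref{NS} it has been avoided by asking more of the density. Hoff \cite{Hoff2} assumes that it is H\"older continuous on each side of a regular curve, while Danchin, Fanelli and Paicu \cite{DFP} and Liao and Zodji \cite{LZ} assume striated regularity. Under these hypotheses the velocity is Lipschitz. For a general bounded density it was not known, to our knowledge, whether the flow is Lipschitz, loses its H\"older exponent as in \cite{BC}, or behaves in some intermediate way.

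An intermediate behavior occurs in the work of Bernicot and Hmidi \cite{BH} on the Euler equations, which continues that of Bernicot and Keraani \cite{BK}. If the mean oscillation of the vorticity at scale $r$ is $O(|\ln r|^{-\alpha})$, then the flow shifts the quantity $|\ln r|^\alpha$ by a bounded amount, where $r$ is the distance between two particles. This distortion is mild enough to propagate the oscillation bound, under an additional condition on the averages of the initial vorticity. Some such condition is natural, since the Euler equations are ill-posed in $BMO$ \cite{SK}. We refer to \cite{IKKL} for recent uniqueness results in mean oscillation spaces.

\bigskip

In this paper we bring the point of view of \cite{BH} to the system \eqref{NS} and determine the exact regularity of the flow. It turns out to be that of \cite{BH} with $\alpha=\frac12$, although nothing is assumed on the oscillation of the density. We write $\|g\|_{L^q_\ul}=\sup_x\|g\|_{L^q(B(x,1))}$, and similarly for Sobolev norms.

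\begin{Defin}\label{def}
Let $I$ be a closed interval. A distributional solution of \eqref{NS} on $I$ is called a \emph{Hoff solution} if $0\le\rho\le\rho^*$ for some constant $\rho^*$ and if, for some $q\in(d,\infty)$, the function
$$
K(t)\triangleq1+\|u(t)\|_{L^2_\ul}+\|\LL u(t)-\nabla P(\rho(t))\|_{L^q_\ul}
$$
is integrable on the compact subsets of $I$. For $t_1\le t_2$ and $r>0$ we set
$$
V(t_1,t_2)\triangleq\int_{t_1}^{t_2}K(t)\,dt,\qquad
\eta(t_1,t_2)\triangleq\sqrt{t_2-t_1}+V(t_1,t_2),\qquad
\Lambda(r)\triangleq\sqrt{1+\ln_+(1/r)} .
$$
\end{Defin}

Note that $\LL u-\nabla P=\rho(\dot u-f)$, where $\dot u=\partial_tu+u\cdot\nabla u$. When $d\le3$ and $f=0$, the required integrability holds with $q=4$ as soon as
\begin{equation}\label{hoff}
u\in L^\infty(0,T;L^2),\qquad \sqrt\rho\,\dot u\in L^2(0,T;L^2),\qquad \sqrt t\,\dot u\in L^2(0,T;H^1).
\end{equation}
This follows from $\|\rho\dot u\|_{L^4}\le C\|\sqrt\rho\,\dot u\|_{L^2}^{1/4}\|\dot u\|_{H^1}^{3/4}$ and H\"older's inequality in time. The bounds \eqref{hoff} are the basic estimates of the theory for initial velocities in $H^1$, see \cite{Hoff2,DM}.

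We first give a short form of the main result. The complete statements are Theorems \ref{flow} and \ref{sharp} below.

\begin{Theo}\label{main}
\begin{enumerate}
\item Let $(\rho,u)$ be a Hoff solution on $[0,T]$ and let $\psi_t$ be its flow. For $t\in[0,T]$ and $0<|x-y|\le1$,
$$
|\psi_t^{\pm1}(x)-\psi_t^{\pm1}(y)|\le|x-y|\exp\Big(C\,\eta(0,t)\,\Lambda(|x-y|)\Big),
$$
where $C$ depends only on $d,q,\mu,\lambda,P$ and $\rho^*$.
\item Let $d=2$, $f=0$, $P(\rho)=\rho^\gamma$ with $\gamma\ge1$, and let $\nu$ be large enough. There are a periodic Hoff solution, with $u_0=0$ and $\frac12\le\rho_0\le\frac32$, and constants $c,T_1>0$ such that for $t\in[0,T_1]$ and all small $r>0$
$$
|\psi_t(r,r)-\psi_t(0,0)|\ge c\,r\exp\big(c\,t\sqrt{|\ln r|}\big).
$$
\end{enumerate}
\end{Theo}

We add three comments.

\begin{rema}
At every time, $\psi_t$ and its inverse are H\"older continuous with every exponent below $1$. Hence the flow preserves the Hausdorff dimension of every set. In particular the boundary of a patch which is initially Lipschitz keeps dimension $d-1$. On the other hand, part (2) shows that $\nabla u$ need not belong to $L^1(0,T;L^\infty)$ for any $T>0$.
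\end{rema}

\begin{rema}
Part (1) requires no smallness, no lower bound on the density and no sign of $P'$. The momentum equation enters only through $K$. The estimate therefore also applies to solutions in $L^1\cap L^\infty$ of the aggregation equation $\partial_t\rho+\dv(\rho u)=0$, $u=\pm\nabla\Delta^{-1}\rho$, studied in \cite{BLL}.
\end{rema}

\begin{rema}
The gain does not come from a better estimate of the velocity at each time. A density patch with a corner produces a velocity which is exactly log-Lipschitz. What we prove is that no particle can be exposed to such a strain for long.
\end{rema}

From \cite{BH} we take two ideas: to measure distances by a power of their logarithm instead of seeking a Lipschitz bound, and to estimate in turn the oscillation, the velocity and the flow. The new ingredient is an identity. Let $p=P(\rho)/\nu$, and let $A_\sigma$ be the gradient of the singular part of \eqref{struct}, truncated at the length $\sqrt\sigma$. Then
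$$
(\partial_t+u\cdot\nabla)\,e^{\sigma\Delta}p=-\sigma\,\partial_\sigma|A_\sigma|^2+O(K).
$$
Since $e^{\sigma\Delta}p$ is bounded, integration in time and scale shows that $\int|A_\sigma|^2dt$ is $O(|\ln\sigma|)$ along every trajectory, whereas the log-Lipschitz estimate gives $O(|\ln\sigma|^2)$. For the Euler equations the Biot--Savart law rotates the strain, and the quadratic term is no longer a derivative in $\sigma$. Following the Hessian of a potential across scales is reminiscent of the treatment of the no-sign obstacle problem in \cite{ALS}. The example in part (2) uses the hyperbolic symmetry of \cite{BC,KS}, with a density whose mean oscillation at scale $r$ is of order $|\ln r|^{-1/2}$.

Section \ref{sec:tools} collects the tools and contains the proof of the upper bound. Section \ref{sec:per} applies it to the regularity of the density, to large times and to steady flows. Optimality is proved in Section \ref{sec:opt}, and two elementary lemmata are placed in an appendix.

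\section{Functional tools}\label{sec:tools}

We begin with the truncated velocity gradient, then make \eqref{struct} precise, and finally estimate the flow. In this section the constants $C$ depend only on $d,q,\mu,\lambda,P$ and $\rho^*$. For matrices, $A:B=\sum A_{ij}B_{ij}$ and $|A|^2=A:A$.

\subsection{Heat operators}

The kernel of $e^{\sigma\Delta}$ is $h_\sigma(y)=(4\pi\sigma)^{-d/2}e^{-|y|^2/4\sigma}$. For each fixed $k$ it satisfies
\begin{equation}\label{heat}
|\nabla^kh_\sigma|\le C\sigma^{-k/2}h_{2\sigma},\qquad\hbox{so that}\qquad
\|\nabla^ke^{\sigma\Delta}p\|_{L^\infty}\le C\sigma^{-k/2}\|p\|_{L^\infty}.
\end{equation}
To a function $p\in L^\infty(\R^d)$ we associate
$$
w\triangleq-\int_0^1\nabla e^{\tau\Delta}p\,d\tau,\qquad
A_\sigma\triangleq-\int_\sigma^1\nabla^2e^{\tau\Delta}p\,d\tau,\quad 0<\sigma\le1.
$$
The matrix $A_\sigma$ is symmetric, $A_1=0$ and $\partial_\sigma A_\sigma=\nabla^2e^{\sigma\Delta}p$.

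\begin{Lemm}\label{lem:A}
The following assertions hold for $\sigma,\sigma'\in(0,1]$ and $x,y\in\R^d$.
\begin{enumerate}
\item $\|w\|_{L^\infty}\le C\|p\|_{L^\infty}$, $\ \dv w=p-e^\Delta p\ $ and $\ |\tr A_\sigma|\le2\|p\|_{L^\infty}$.
\item $|A_\sigma-A_{\sigma'}|\le C\|p\|_{L^\infty}|\ln(\sigma/\sigma')|\ $ and $\ |\nabla A_\sigma|\le C\|p\|_{L^\infty}\sigma^{-1/2}$.
\item $|w(x+y)-w(x)-A_\sigma(x)y|\le C\|p\|_{L^\infty}\big(\sqrt\sigma+|y|^2/\sqrt\sigma\big)$.
\end{enumerate}
\end{Lemm}

\begin{proof}
The first two assertions follow from \eqref{heat} and from $\Delta e^{\tau\Delta}=\partial_\tau e^{\tau\Delta}$. For the third one we split the integral defining $w$ at $\tau=\sigma$. The part $\tau<\sigma$ is bounded by $C\|p\|_{L^\infty}\sqrt\sigma$. The other part has gradient $A_\sigma$, and we apply Taylor's formula together with (2).
\end{proof}

\subsection{The effective velocity}

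From now on $(\rho,u)$ is a Hoff solution, and $w$ and $A_\sigma$ are associated at each time with $p\triangleq P(\rho)/\nu$. We set
$$
v\triangleq u-w,\qquad g\triangleq\dv u-p,\qquad\theta\triangleq1-d/q .
$$
This is a local version of Hoff's decomposition, see \cite{HS,DFP}.

\begin{Lemm}\label{lem:v}
For almost every $t$,
$$
\|v\|_{C^{1,\theta}}+\|g\|_{C^\theta}+\|g\|_{W^{1,q}_\ul}\le CK(t).
$$
Moreover, for all $x,y\in\R^d$ and $\sigma\in(0,1]$,
\begin{equation}\label{taylor}
|u(x+y)-u(x)-A_\sigma(x)y|\le CK(t)\big(\sqrt\sigma+|y|^2/\sqrt\sigma\big).
\end{equation}
\end{Lemm}

\begin{proof}
Since $w$ is a gradient, $\LL w=\nu\nabla\dv w=\nabla P-\nabla e^\Delta P$. Hence
$$
\LL v=(\LL u-\nabla P)+\nabla e^\Delta P .
$$
The interior $L^q$ estimate for the elliptic operator $\LL$ gives $\|v\|_{W^{2,q}_\ul}\le CK$. The first claim follows from Morrey's inequality and $g=\dv v-e^\Delta p$. The second one follows from Lemma \ref{lem:A} (3), because $|y|\le\sqrt\sigma+|y|^2/\sqrt\sigma$.
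\end{proof}

Taking $\sigma=|y|^2$ in \eqref{taylor}, we see that $u(t)$ is bounded and log-Lipschitz with norm at most $CK(t)$. By Osgood's lemma, a unique trajectory passes through each point of $I\times\R^d$, and the flow consists of homeomorphisms.

We also have $|\dv u|\le CK$ and, by the Calder\'on--Zygmund theorem, $u\in L^1_\loc(I;W^{1,q}_\loc)$. The theory of DiPerna and Lions \cite{DL} thus applies and gives three facts. First, between the times $t_1$ and $t_2$ the flow changes the measure of sets by a factor at most $e^{CV(t_1,t_2)}$. Second, $\rho$ has a representative in $C(I;L^1_\loc)$ and is a renormalized solution, so that
\begin{equation}\label{renorm}
\partial_tp+\dv(pu)=Q,\qquad Q\triangleq\nu^{-1}\big(P(\rho)-\rho P'(\rho)\big)\dv u,\qquad|Q|\le CK .
\end{equation}
Third, along almost every trajectory,
\begin{equation}\label{ode}
\frac{d\rho}{dt}=-\rho\,\big(P(\rho)/\nu+g\big).
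\end{equation}

\subsection{Regularity of the flow map}

Here is the identity announced in the introduction.

\begin{Prop}\label{identity}
For $\sigma\in(0,1]$ we have
$$
(\partial_t+u\cdot\nabla)\,e^{\sigma\Delta}p=-\sigma\,\partial_\sigma|A_\sigma|^2+E_\sigma,\qquad\hbox{with}\quad\|E_\sigma(t)\|_{L^\infty}\le CK(t).
$$
\end{Prop}

\begin{proof}
We write $e^{\sigma\Delta}p(x)=\int h_\sigma(x'-x)p(x')\,dx'$ and use \eqref{renorm}. This gives
$$
(\partial_t+u\cdot\nabla)\,e^{\sigma\Delta}p(x)=\int p(x+y)\,\big(u(x+y)-u(x)\big)\cdot\nabla h_\sigma(y)\,dy+e^{\sigma\Delta}Q(x).
$$
The last term is bounded by $CK$. Let $A=A_\sigma(x)$. By \eqref{taylor} and \eqref{heat}, replacing $u(x+y)-u(x)$ with $Ay$ produces an error bounded by
$$
CK\int\big(1+|y|^2/\sigma\big)\,h_{2\sigma}(y)\,dy\le CK .
$$
Now $\nabla h_\sigma=-\frac y{2\sigma}h_\sigma$ and $\nabla^2h_\sigma=\big(\frac{y\otimes y}{4\sigma^2}-\frac{\rm Id}{2\sigma}\big)h_\sigma$, so that
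$$
(Ay)\cdot\nabla h_\sigma=-2\sigma\,A:\nabla^2h_\sigma-(\tr A)\,h_\sigma .
$$
Therefore
$$
\int p(x+y)\,(Ay)\cdot\nabla h_\sigma(y)\,dy=-2\sigma\,A_\sigma(x):\nabla^2e^{\sigma\Delta}p(x)-\tr A_\sigma(x)\;e^{\sigma\Delta}p(x).
$$
The first term equals $-\sigma\partial_\sigma|A_\sigma(x)|^2$, and the second one is bounded by Lemma \ref{lem:A} (1).
\end{proof}

\begin{Prop}\label{strain}
For every trajectory $X$, all $t_1\le t_2$ in $I$ and every $\varepsilon\in(0,1]$,
$$
\int_{t_1}^{t_2}|A_\varepsilon(t,X(t))|^2\,dt\le C\big(1+V(t_1,t_2)\big)\ln(1/\varepsilon).
$$
Consequently,
\begin{equation}\label{L1}
\int_{t_1}^{t_2}|A_\varepsilon(t,X(t))|\,dt\le C\,\eta(t_1,t_2)\sqrt{\ln(1/\varepsilon)} .
\end{equation}
\end{Prop}

\begin{proof}
Let $m_\sigma(t)=(e^{\sigma\Delta}p)(t,X(t))$. By \eqref{renorm}, $\partial_te^{\sigma\Delta}p$ belongs to $L^1_\loc(I;C^1_b)$. Hence $m_\sigma$ is absolutely continuous, and its derivative is given by Proposition \ref{identity} at the point $X(t)$. We integrate in $t$, and then against $d\sigma/\sigma$ on $[\varepsilon,1]$. Since $A_1=0$, Fubini's theorem gives
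$$
\int_{t_1}^{t_2}|A_\varepsilon(t,X(t))|^2\,dt=\int_\varepsilon^1\Big(m_\sigma(t_2)-m_\sigma(t_1)-\int_{t_1}^{t_2}E_\sigma(t,X(t))\,dt\Big)\frac{d\sigma}\sigma .
$$
As $|m_\sigma|\le C$, the first estimate follows. For the second one we use the Cauchy--Schwarz inequality and $t_2-t_1\le V(t_1,t_2)$.
\end{proof}

We can now prove the complete form of the upper bound.

\begin{Theo}\label{flow}
Let $X$ and $Y$ be two distinct trajectories of a Hoff solution, and let $r(t)=|X(t)-Y(t)|$. For all $t_1\le t_2$ in $I$,
$$
\big|\Lambda(r(t_2))-\Lambda(r(t_1))\big|\le C\,\eta(t_1,t_2).
$$
\end{Theo}

\begin{proof}
Assume first that $t_2-t_1\le1$. The function $n=\ln_+(1/r)$ is absolutely continuous, and $n'=0$ almost everywhere on $\{r\ge1\}$. Where $r<1$ we use \eqref{taylor} with $\sigma=r^2=e^{-2n}$. With $\varepsilon=e^{-2n(t_1)}$, Lemma \ref{lem:A} (2) gives
$$
|n'|\le|A_{e^{-2n}}(t,X)|+CK\le|A_\varepsilon(t,X)|+C|n-n(t_1)|+CK .
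$$
By Gronwall's lemma and \eqref{L1},
$$
|n(t_2)-n(t_1)|\le C\int_{t_1}^{t_2}\big(|A_\varepsilon(t,X)|+K\big)\,dt\le C\,\eta(t_1,t_2)\,\Lambda(r(t_1)).
$$
The left-hand side equals $|\Lambda(r(t_2))^2-\Lambda(r(t_1))^2|$, and we divide by $\Lambda(r(t_2))+\Lambda(r(t_1))$.

A longer interval is cut into pieces of length between $\frac12$ and $1$. On each of them $\eta\le3V$, and it remains to add the estimates.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{main}\,(1)$]
Let $r=|x-y|\le1$, $r'=|\psi_t^{\pm1}(x)-\psi_t^{\pm1}(y)|$ and $\eta=\eta(0,t)$. Theorem \ref{flow} implies $\Lambda(r')^2\ge\Lambda(r)^2-C\eta\Lambda(r)$, that is,
$$
\min(1,r')\le r\,e^{C\eta\Lambda(r)} .
$$
Since $|u|\le CK$, we also have $\max(1,r')\le1+C\eta\le e^{C\eta\Lambda(r)}$. The product of these two inequalities is the desired estimate.
\end{proof}

\section{Regularity persistence}\label{sec:per}

We now draw three consequences of the preceding section. Constants are allowed to depend on the solution.

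\subsection{Sobolev regularity of the density}

Transport by a log-Lipschitz field may lose a definite amount of regularity in any positive time \cite{BC}. For Hoff solutions the loss is arbitrarily small.

\begin{Theo}\label{sob}
Let $(\rho,u)$ be a Hoff solution on $[0,T]$, and assume that $\rho_0\in W^{s,m}_\loc$ with $0<s<1$ and $1\le m\le q$. Then $\rho(t)\in W^{s',m}_\loc$ for every $0<s'<s$ and every $t\in[0,T]$.
\end{Theo}

\begin{proof}
By \eqref{ode} and Gronwall's lemma, for almost all $a,a'$,
$$
|\rho(t,\psi_ta)-\rho(t,\psi_ta')|\le C|\rho_0(a)-\rho_0(a')|+C\int_0^t|g(\tau,\psi_\tau a)-g(\tau,\psi_\tau a')|\,d\tau .
$$
Fix $s''\in(s',s)$. Lemma \ref{lem:v} bounds $g(\tau)$ in $W^{s,m}$ of any fixed ball by $CK(\tau)$. By Theorem \ref{main} (1), the maps $\psi_\tau^{\pm1}$ satisfy the assumptions of Lemma \ref{comp} of the appendix, uniformly in $\tau$. Hence $g(\tau)\circ\psi_\tau$ is bounded in $W^{s'',m}$ of any fixed ball by $CK(\tau)$. Minkowski's inequality gives $\rho(t)\circ\psi_t\in W^{s'',m}_\loc$. We conclude by applying Lemma \ref{comp} to $\psi_t^{-1}$.
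\end{proof}

For instance, if $\rho_0$ is bounded and locally of bounded variation, then $\rho(t)\in W^{s,1}_\loc$ for all $s<1$ and at all times.

\subsection{Large times away from vacuum}

Lions proved in \cite[Chapter 6]{Lions} that a steady density which is bounded above and away from zero is H\"older continuous; see also \cite{Las}. The next result extends this to time-dependent flows, for instance to time-periodic ones.

\begin{Theo}\label{long}
Let $(\rho,u)$ be a Hoff solution on $I=\R$, or on $I=[0,\infty)$ with $\rho_0\in C^\theta$. Assume that $\rho\ge\rho_*>0$, that $P'>0$ on $[\rho_*,\rho^*]$, and that $\sup_{t\in I}V(t,t+1)<\infty$. Then there are $\beta,C>0$ such that, for almost every $t\in I$,
$$
\|\rho(t)\|_{C^\beta}\le C,\qquad\|\nabla u(t)\|_{C^\beta}\le CK(t).
$$
\end{Theo}

\begin{proof}
Take two trajectories $X,Y$ on which \eqref{ode} holds, and put
$$
r=|X-Y|,\qquad D=|\ln\rho(t,X)-\ln\rho(t,Y)|.
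$$
Let $2c>0$ be the minimum of $yP'(y)/\nu$ on $[\rho_*,\rho^*]$. Then $D'\le-2cD+CK\min(1,r)^\theta$. We integrate from $-\infty$ or from $0$. In the first case we use that $D$ is bounded, and in the second one that $\rho_0\in C^\theta$. As the integrals of $K$ on unit intervals are bounded, we obtain
\begin{equation}\label{sup}
D(t)\le C\sup_{\tau\in I,\ \tau\le t}e^{-c(t-\tau)}\min(1,r(\tau))^\theta .
\end{equation}

Theorem \ref{flow} gives $\Lambda(r(\tau))\ge\Lambda(r(t))-C_1(1+t-\tau)$. Let $c_1=\min(\theta,c/C_1)$. Since $\min(1,r)^\theta=e^{-\theta(\Lambda(r)^2-1)}\le Ce^{-c_1\Lambda(r)}$, we deduce from \eqref{sup} that
$$
D(t)\le Ce^{-c_1\Lambda(r(t))}.
$$
So $p(t)$ has a Dini modulus of continuity which does not depend on $t$. Because $\nabla^2h_\sigma$ has zero mean,
$$
\sigma\|\nabla^2e^{\sigma\Delta}p\|_{L^\infty}\le Ce^{-c_1\Lambda(\sigma^{1/4})}+C\int_{|y|>\sigma^{1/4}}h_{2\sigma}(y)\,dy,
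$$
which is integrable against $d\sigma/\sigma$ on $(0,1)$. Therefore $\|\nabla w\|_{L^\infty}\le C$ and $\|\nabla u\|_{L^\infty}\le CK$.

It follows that $r(\tau)\le Cr(t)e^{C_2(t-\tau)}$. With $\beta=\min(\theta,c/C_2)$, a second use of \eqref{sup} gives $D(t)\le Cr(t)^\beta$. This is the bound on $\rho$. Schauder's estimate bounds $\nabla w$ in $C^\beta$, and Lemma \ref{lem:v} completes the proof.
\end{proof}

\subsection{Application to steady flows}

In the presence of vacuum a steady density may be discontinuous \cite[Chapter 6]{Lions}. The available theory of steady flows with bounded density \cite{Lions,MP} then gives a velocity which is at best log-Lipschitz. In the plane we can remove half of the logarithm, and all of it away from stagnation points.

\begin{Theo}\label{steady}
Let $d=2$, and let $(\rho,u)$ be a time-independent periodic solution of \eqref{NS} with $0\le\rho\in L^\infty$, $u\in H^1_\loc$ and $f\in L^\infty$. Then, for all $x$ and $y\neq0$,
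$$
|u(x+y)-u(x)|\le C\,|y|\,\Lambda\big(\max\{|y|,|u(x)|\}\big).
$$
\end{Theo}

\begin{proof}
The tensor $\rho u\otimes u$ belongs to $L^m_\loc$ for every finite $m$, hence so does $\nabla u$ by the momentum equation. Thus $\LL u-\nabla P=\rho u\cdot\nabla u-\rho f$ is in $L^q_\ul$, and we have a Hoff solution with $K$ constant.

Fix $x$ and let $U=\min(1,|u(x)|)$. Since $u$ is bounded, we may assume that $|y|\le1$. By \eqref{taylor} it is enough to prove that
\begin{equation}\label{goal}
|A_\varepsilon(x)|\le C\Lambda\big(\max\{\sqrt\varepsilon,U\}\big),\qquad0<\varepsilon\le1 .
\end{equation}
We integrate Proposition \ref{identity} against $d\sigma/\sigma$ at the point $x$. With \eqref{heat} this gives
$$
|A_\varepsilon(x)|^2\le C\,U/\sqrt\varepsilon+C\ln(1/\varepsilon),
$$
which proves \eqref{goal} when $\sqrt\varepsilon\ge U$.

For smaller scales we have $U>0$, and we use the regularity of $p$ along $u$, as in the theory of vortex patches \cite{Ch}. Testing $\dv(pu)=Q$ against $\nabla h_\sigma(\cdot-x)$ and using \eqref{taylor}, we get
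$$
|\nabla^2e^{\sigma\Delta}p(x)\,u(x)|\le C\sigma^{-1/2}\big(1+|A_\sigma(x)|\big).
$$
Let $e=u(x)/|u(x)|$. The matrix $A_\sigma$ is symmetric of size two and has bounded trace, so $|A_\sigma|\le C(1+|A_\sigma e|)$. Hence
$$
|\partial_\sigma(A_\sigma(x)e)|\le\frac C{U\sqrt\sigma}\big(1+|A_\sigma(x)e|\big).
$$
As $\int_0^{U^2}(U\sqrt\sigma)^{-1}d\sigma=2$, Gronwall's lemma gives $|A_\varepsilon(x)|\le C(1+|A_{U^2}(x)|)$ for $\varepsilon\le U^2$. This proves \eqref{goal}.
\end{proof}

We do not know whether such a steady velocity is always Lipschitz at its stagnation points.

\section{Optimality}\label{sec:opt}

In this section $d=2$. We introduce
$$
\ell_i(x)\triangleq\Lambda(2|x_i|),\qquad\ell\triangleq\min(\ell_1,\ell_2),\qquad b\triangleq\ell_1-\ell_2,\qquad\cl(s)\triangleq\max(-1,\min(s,1)),
$$
with $\ell(0)=+\infty$. The function $b$ is defined off the axes. For $R\ge1$ we set $\sigma_R=e^{2-2R^2}$, so that
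\begin{equation}\label{level}
\Lambda(\sqrt{\sigma_R})=R,\qquad d\sigma_R/\sigma_R=-4R\,dR .
\end{equation}
A solution is called \emph{symmetric} if $\rho$ is even in $x_1$ and $x_2$, and if $u_i$ is odd in $x_i$ and even in the other variable.

\begin{Theo}\label{sharp}
Assume that $P'>0$ on $(0,\infty)$, and let $0<\varepsilon_0<\bar\rho$. Let $(\rho,u)$ be a symmetric Hoff solution on $[0,T]$ such that
$$
\rho_0=\bar\rho+\varepsilon_0\,\cl(b)\qquad\hbox{near the origin.}
$$
Then $\psi_t(0)=0$, and there are $c,T_1,r_1>0$ such that
$$
|\psi_t(r,r)|\ge c\,r\exp\big(c\,t\sqrt{|\ln r|}\big),\qquad0\le t\le T_1,\quad0<r\le r_1 .
$$
\end{Theo}

\begin{proof}
Constants may depend on the solution, but not on $t$ or $R$. Unless otherwise stated $R\ge R_0$, where $R_0$ is large. We write $\eta(t)=\eta(0,t)$, which tends to $0$ with $t$.

By symmetry the flow commutes with the two reflections, and the origin is fixed. We set
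$$
B(t,R)\triangleq A_{\sigma_R}(t,0),\qquad\kappa(t,R)\triangleq\frac1{2R}\int_0^t(B_{11}-B_{22})(\tau,R)\,d\tau .
$$
According to \eqref{L1},
\begin{equation}\label{B}
\int_0^t|B(\tau,R)|\,d\tau\le C\eta(t)R .
\end{equation}
Theorem \ref{flow}, applied to a point $a$ off the axes and to its mirror images, gives $|\ell_i(\psi_ta)-\ell_i(a)|\le C\eta(t)$. We may thus fix $T_0>0$ so small that, for $t\le T_0$,
\begin{equation}\label{small}
|\ell_i(\psi_ta)-\ell_i(a)|\le\tfrac18,\qquad|\kappa(t,R)|\le\tfrac14 .
\end{equation}

Following the scheme of \cite{BH}, we shall propagate an oscillation bound of order $|\ln r|^{-1/2}$. For every $R\ge1$ define
$$
M(t,R)\triangleq\sup\Big\{R'\,\sigma_{R'}\,\big|\nabla^2e^{\sigma_{R'}\Delta}p(t,z)\big|\ :\ 1\le R'\le R,\ \ \ell(z)\ge R'-4\Big\}.
$$
This function is lower semicontinuous in $t$ and nondecreasing in $R$. By \eqref{heat}, $M(t,R)\le CR$.

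\medskip
\noindent{\bf Step 1: the velocity.} We claim that if $|b(x)|\le3$ and $|\ell(x)-R|\le7$, then
\begin{equation}\label{vel}
\Big|\frac{u_i(t,x)}{x_i}-B_{ii}(t,R)\Big|\le C\big(K(t)+M(t,R+11)\big),\qquad i=1,2 .
\end{equation}
Take $i=1$. Since $u_1(t,0,x_2)=0$, the estimate \eqref{taylor} with $y=(-x_1,0)$ and $\sigma=x_1^2$ gives
$$
\big|u_1(t,x)/x_1-(A_{x_1^2}(t,x))_{11}\big|\le CK .
$$
We now pass from $A_{x_1^2}(x)$ to $A_{|x|^2}(x)$, then to $A_{|x|^2}(0)$, and finally to $A_{\sigma_R}(0)$. The second difference is bounded by Lemma \ref{lem:A} (2). The first and third ones are integrals of $\nabla^2e^{\sigma\Delta}p$, at $z=x$ and at $z=0$ respectively. They involve only values $\sigma=\sigma_{R'}$ with
$$
R-7\le R'\le R+11,\qquad\ell(z)\ge R'-4,
$$
because $\Lambda(|x|)\ge\ell(x)$ and $\Lambda(|x_1|)\le\ell_1(x)+1\le\ell(x)+4$. By \eqref{level}, each of these integrals is at most $CM(t,R+11)$. This proves \eqref{vel}.

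\medskip
\noindent{\bf Step 2: the trajectories.} Put
$$
\delta(t,R)\triangleq\eta(t)+\int_0^tM(\tau,R+11)\,d\tau .
$$
Let $t\le T_0$, let $x$ be off the axes with $|\ell(x)-R|\le6$, and let $a=\psi_t^{-1}(x)$. We claim that
\begin{equation}\label{traj}
\big|\cl(b(a))-\cl\big(b(x)+\kappa(t,R)\big)\big|\le C\,\delta(t,R)/R .
\end{equation}
If $|b(x)|>2$, then by \eqref{small} both terms are equal to the sign of $b(x)$. If $|b(x)|\le2$, then \eqref{small} shows that the trajectory $X(\tau)=\psi_\tau(a)$ stays in the region of Step 1. Along it,
$$
\frac d{d\tau}\ell_i(X)=-\frac1{2\ell_i(X)}\,\frac{u_i(\tau,X)}{X_i},\qquad\Big|\frac1{\ell_i(X)}-\frac1R\Big|\le\frac C{R^2}.
$$
It follows from \eqref{vel} that
$$
\Big|\frac d{d\tau}b(X)+\frac{B_{11}-B_{22}}{2R}\Big|\le C\,\frac{|B|}{R^2}+C\,\frac{K+M(\tau,R+11)}R .
$$
Integrating and using \eqref{B}, we get $|b(x)-b(a)+\kappa|\le C\delta/R$, which gives \eqref{traj}.

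\medskip
\noindent{\bf Step 3: the pressure.} Let $\Psi_t$ be the flow of the scalar equation $y'=-y\,(P(y)/\nu+g(t,0))$. After reducing $T_0$, it maps $[\bar\rho-\varepsilon_0,\bar\rho+\varepsilon_0]$ into a fixed compact subset of $(0,\infty)$. By Gronwall's lemma its difference quotients lie between two positive constants. The function
$$
H_t(s)\triangleq\nu^{-1}P\big(\Psi_t(\bar\rho+\varepsilon_0\cl(s))\big)
$$
is thus bounded, nondecreasing and Lipschitz, with slope bounded below by a positive constant on $[-1,1]$. All these bounds are uniform for $t\le T_0$.

For $x$ and $a$ as in Step 2 we have $|\psi_\tau a|\le e^{-R^2/2}$, hence $|g(\tau,\psi_\tau a)-g(\tau,0)|\le CKe^{-R}$. Comparing \eqref{ode} with the equation of $\Psi_t$, we obtain for almost every such $x$
$$
|p(t,x)-H_t(b(a))|\le Ce^{-R}.
$$
Set $\tilde p=H_t(b+\kappa(t,R))$. By \eqref{traj},
$$
|p(t)-\tilde p|\le C\delta(t,R)/R+Ce^{-R}\qquad\hbox{almost everywhere in }\{|\ell-R|\le6\}.
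$$
Let $\sigma=\sigma_R$ and $\ell(z)\ge R-4$. Using \eqref{heat} and Lemma \ref{gauss} (1) of the appendix, we deduce that
\begin{equation}\label{err}
\sigma\big|\nabla^2e^{\sigma\Delta}(p(t)-\tilde p)(z)\big|\le C\delta(t,R)/R+Ce^{-R}.
\end{equation}

\medskip
\noindent{\bf Step 4: the oscillation.} Since $\nabla^2h_\sigma$ has zero mean and $H_t$ is Lipschitz, Lemma \ref{gauss} (2) gives $\sigma|\nabla^2e^{\sigma\Delta}\tilde p(z)|\le C/R$. Together with \eqref{err}, and with the trivial bound for the levels $R'\le R_0$, this yields
$$
M(t,R)\le C+C\int_0^tM(\tau,R+11)\,d\tau,\qquad R\ge1,\quad t\le T_0 .
$$
We iterate this inequality $k$ times and use $M(\tau,R+11k)\le C(R+11k)$. We find
$$
M(t,R)\le Ce^{Ct}+C(R+11k)\frac{(Ct)^k}{k!}.
$$
Letting $k\to\infty$, we conclude that
\begin{equation}\label{M}
M(t,R)\le C,\qquad\delta(t,R)\le C\eta(t).
\end{equation}

\medskip
\noindent{\bf Step 5: the strain at the origin.} Let $\sigma=\sigma_R$. Exchanging $y_1$ and $y_2$ turns $b$ into $-b$, so that
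$$
\sigma(\partial_1^2-\partial_2^2)e^{\sigma\Delta}\tilde p(0)=\frac12\int\frac{y_1^2-y_2^2}{4\sigma}\,h_\sigma(y)\,\Big(H_t\big(\kappa+b(y)\big)-H_t\big(\kappa-b(y)\big)\Big)\,dy .
$$
The integrand is nonpositive, because $b\le0$ where $|y_1|\ge|y_2|$ and $b\ge0$ elsewhere. On the square $[3\sqrt\sigma,4\sqrt\sigma]\times[\sqrt\sigma,2\sqrt\sigma]$, the quantity
$$
-b(y)=\frac{\ln(y_1/y_2)}{\ell_1(y)+\ell_2(y)}
$$
is comparable to $1/R$, and $|\kappa\pm b|\le1$. The integral is therefore at most $-c_0/R$ for some $c_0>0$. In view of \eqref{err} and \eqref{M}, we can choose $T_1\in(0,T_0]$ and $R_1\ge R_0$ such that
$$
\sigma_R(\partial_1^2-\partial_2^2)e^{\sigma_R\Delta}p(t,0)\le-\frac{c_0}{2R},\qquad t\le T_1,\quad R\ge R_1 .
$$
By the definition of $A_\sigma$ and \eqref{level}, $B_{11}-B_{22}\ge2c_0R-C$. The trace of $B$ is bounded, hence $B_{11}(t,R)\ge c_0R-C$.

Finally let $a=(r,r)$ with $r$ small, and let $R=\ell(a)\ge\sqrt{|\ln r|}$. By \eqref{small}, the trajectory $X(t)=\psi_t(a)$ stays in the region of Step 1. From \eqref{vel} and \eqref{M},
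$$
\frac d{dt}\ln X_1\ge c_0R-CK(t).
$$
Thus $X_1(t)\ge r\exp\big(c_0tR-CV(0,T_1)\big)$, and the theorem is proved.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{main}\,(2)$]
We use the following case of the existence theorem of \cite{DM}. Let $P(\rho)=\rho^\gamma$ with $\gamma\ge1$, let $f=0$ and $u_0=0$, and let $\rho_0\ge0$ be bounded on the unit torus $\mathbb T^2$, with mass one. If $\nu$ is large enough, then \eqref{NS} has a global solution with bounded density such that
$$
u\in L^\infty(\R_+;H^1),\qquad\sqrt\rho\,\dot u\in L^2(\R_+;L^2),\qquad\sqrt t\,\nabla\dot u\in L^2_\loc([0,\infty);L^2).
$$
Since $\|\dot u\|_{L^2}\le C(\|\sqrt\rho\,\dot u\|_{L^2}+\|\nabla\dot u\|_{L^2})$, the bounds \eqref{hoff} hold and this is a Hoff solution.

On the periodic cell we take $\rho_0=1+\frac12\chi\,\cl(b)$, where $0\le\chi\le1$ is a radial cut-off supported in $B(0,\frac14)$ and equal to $1$ near the origin. Its mass is one, because $b$ changes sign when the coordinates are exchanged. The solution of \cite{DM} is a limit of the unique smooth solutions issued from regularized data. With a radial mollifier these solutions are symmetric, and so is their limit. It remains to apply Theorem \ref{sharp}.
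\end{proof}

\appendix
\section{Technical lemmata}

The first lemma was used in the proof of Theorem \ref{sob}.

\begin{Lemm}\label{comp}
Let $\Phi$ be a homeomorphism of $\R^d$ which is locally H\"older continuous with every exponent below $1$, and such that $|\Phi^{-1}(E)|\le C|E|$ for all Borel sets $E$. Let $0<s'<s<1$ and $1\le m<\infty$. If $\mathcal B$ and $\mathcal B'$ are balls with $\Phi(\mathcal B)\subset\mathcal B'$, then
$$
\|\phi\circ\Phi\|_{W^{s',m}(\mathcal B)}\le C\|\phi\|_{W^{s,m}(\mathcal B')} .
$$
\end{Lemm}

\begin{proof}
Choose $\beta<1$ with $d+s'm=\beta(d+sm)$. For $a,a'\in\mathcal B$ we have $|\Phi(a)-\Phi(a')|\le C|a-a'|^\beta$. Therefore
$$
\iint_{\mathcal B\times\mathcal B}\frac{|\phi(\Phi(a))-\phi(\Phi(a'))|^m}{|a-a'|^{d+s'm}}\,da\,da'
\le C\iint_{\mathcal B\times\mathcal B}\frac{|\phi(\Phi(a))-\phi(\Phi(a'))|^m}{|\Phi(a)-\Phi(a')|^{d+sm}}\,da\,da' .
$$
We then change variables, both here and in the $L^m$ norm.
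\end{proof}

The second lemma uses the notation of Section \ref{sec:opt}.

\begin{Lemm}\label{gauss}
Let $R$ be large enough, $\sigma=\sigma_R$ and $\ell(z)\ge R-4$. The following estimates hold with an absolute constant $C$.
\begin{enumerate}
\item $\displaystyle\int_{\{|\ell-R|>6\}}h_{2\sigma}(y-z)\,dy\le Ce^{-R}$.
\item $\displaystyle\inf_{b_0\in\R}\int|b(y)-b_0|\,h_{2\sigma}(y-z)\,dy\le C/R$.
\end{enumerate}
\end{Lemm}

\begin{proof}
{\bf(1)} Write $|y|_\infty=\max(|y_1|,|y_2|)$. The set $\{\ell>R+6\}$ is a square of side $e^{1-(R+6)^2}\le\sqrt\sigma\,e^{-12R}$, so it contributes at most $Ce^{-24R}$. If $\ell(y)<R-6$, then $2|y|_\infty>e^{1-(R-6)^2}$, whereas $2|z|_\infty\le e^{1-(R-4)^2}$. For large $R$ this forces $|y-z|\ge\sqrt\sigma\,e^R$, and the Gaussian tail gives the bound.

{\bf(2)} Let $r_i=|z_i|+\sqrt\sigma$. For large $R$ we have $\Lambda(2r_i)\ge R-5$, and thus
$$
|\ell_i(y)-\Lambda(2r_i)|\le\frac{|\ell_i(y)^2-\Lambda(2r_i)^2|}{\Lambda(2r_i)}\le\frac{|\ln(|y_i|/r_i)|}{R-5}.
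$$
After rescaling by $\sqrt\sigma$, the average of the numerator against $h_{2\sigma}(y-z)$ is at most
$$
C\sup_{\zeta\in\R}\int_\R\Big|\ln\frac{|\zeta+s|}{|\zeta|+1}\Big|\,e^{-s^2/8}\,ds,
$$
which is finite. It suffices to take $b_0=\Lambda(2r_1)-\Lambda(2r_2)$.
\end{proof}

\end{document}
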